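\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3cm,right=3cm,bottom=3.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[subsection]

\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\Ver}{Ver}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[A short proof of decay for Vlasov fields]{A short proof of decay for Vlasov fields on non-trapping asymptotically hyperbolic manifolds}
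\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give an elementary proof of the decay estimates of A.~Velozo Ruiz and R.~Velozo Ruiz for the spatial density of a Vlasov field, and for its first derivatives, on a non-trapping asymptotically hyperbolic surface. We differentiate along the vector field that would be unstable if the curvature were $-1$, and we integrate the resulting error along geodesics. The true unstable distribution is never constructed. The whole proof consists of three scalar differential equations and one integration by parts on a circle. It needs no sign condition on the curvature, covers the exponential and polynomial regimes together, and improves the known rates by up to one power of time.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we are concerned with the dispersion of free particles on a complete Riemannian manifold $(\M,g)$. Their distribution function $f(t,x,v)$ solves the \emph{Vlasov equation}
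$$\partial_tf+v^i\partial_{x^i}f-\Gamma^k_{ij}v^iv^j\partial_{v^k}f=0,\qquad f|_{t=0}=f_0,$$
and is called a \emph{Vlasov field}. Equivalently, $f(t,\cdot)=f_0\circ\phi_{-t}$, where $\phi_t$ is the geodesic flow on $T\M$. Although $f$ itself does not decay, the spreading of geodesics can force decay of the \emph{spatial density}
$$\rho(f)(t,x):=\int_{T_x\M}f(t,x,v)\dvol_{T_x\M}(v).$$

A.~Velozo Ruiz and R.~Velozo Ruiz \cite{VV} quantified this effect on non-trapping asymptotically hyperbolic surfaces of pinched negative curvature. For compactly supported $C^1$ data whose particles have speed at least $\alpha>0$, their main theorem bounds $\rho(f)$ and its radial derivative by $e^{-\alpha t}$, and its normalized angular derivative by $e^{-2\alpha t}$. The last bound is the delicate one. Their proof of it depends on the differentiability of the unstable distribution of the geodesic flow, and on the behavior of its derivatives at infinity. Our purpose is to prove the theorem without any input from hyperbolic dynamics.

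\subsection{Vlasov fields on non-trapping asymptotically hyperbolic manifolds}

\subsubsection{The geometric backgrounds}

Except in the appendix, $(\M,g)$ is a smooth, connected, complete, oriented surface. We write $K_g$ for its Gaussian curvature and $T^1\M$ for its unit tangent bundle. In polar coordinates the hyperbolic metric is $g_{\HH^2}=\dd r^2+\sinh^2r\,\dd\theta^2$, and we denote its Levi-Civita connection by $D$. The next two definitions are those of \cite{VV}.

\begin{definition}\label{def_ah}
We call $(\M,g)$ \emph{asymptotically hyperbolic} if the complement of a compact subset of $\M$ is identified, by a diffeomorphism, with a region $\{r>R_0\}\subset\HH^2$ in such a way that, for some $\beta>2$,
$$|D^j(g-g_{\HH^2})|_{g_{\HH^2}}=O(e^{-\beta r}),\qquad j=0,1,2.$$
\end{definition}

As usual, it is understood that $r\to\infty$ describes the infinity of $\M$.

\begin{definition}\label{def_nt}
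We call $(\M,g)$ \emph{non-trapping} if the geodesic flow on $T^1\M$ has no bounded orbit.
\end{definition}

\subsubsection{Derivatives and norms}

A vector field $W$ on $\M$ is called \emph{angular} if $|W|_g$ is bounded and $Wr=0$ outside a compact set. We do not require $W$ to be continuous. The main example is $(\sinh r)^{-1}\partial_\theta$, extended to $\M$ in any bounded way. We set
$$\|f_0\|_{W^{1,\infty}_{x,v}}:=\sup|f_0|+\sup|\dd f_0|,$$
where $\dd f_0$ is measured in the Sasaki metric. Any other metric on $T\M$ gives an equivalent norm on functions supported in a fixed compact set.

\subsection{The main results}

We write $A\lesssim B$ if $A\leq CB$. The constant $C$ may depend on the background, on a compact set containing the support of the data, and on the angular vector field under consideration.

\subsubsection{Decay for Vlasov fields}

Let $(\M,g)$ be non-trapping and asymptotically hyperbolic.

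\begin{theorem}[Exponential decay]\label{thm_exp}
Let $\alpha>0$, and let $W$ be an angular vector field. Suppose that $f_0\in C^1(T\M)$ has compact support contained in $\D_\alpha:=\{(x,v):|v|_g\geq\alpha\}$. Then, for all $t\geq0$ and $x\in\M$,
\begin{gather*}
|\rho(f)(t,x)|\lesssim\frac{e^{-\alpha t}}{1+t}\|f_0\|_{L^\infty_{x,v}},\\
|\nabla\rho(f)(t,x)|\lesssim\frac{e^{-\alpha t}}{1+t}\|f_0\|_{W^{1,\infty}_{x,v}},\qquad
|W\rho(f)(t,x)|\lesssim\frac{e^{-2\alpha t}}{1+t}\|f_0\|_{W^{1,\infty}_{x,v}}.
\end{gather*}
\end{theorem}

\begin{remark}
The vector field $\partial_r$ is bounded and $(\sinh r)^{-1}\partial_\theta$ is angular. Hence Theorem~\ref{thm_exp} contains \cite[Theorem 1.3]{VV}, as well as its special case $\M=\HH^2$, which is \cite[Theorem 1.1]{VV}. Compared with these statements, we drop the assumption of negative curvature and gain the factor $(1+t)^{-1}$.
\end{remark}

\begin{theorem}[Polynomial decay]\label{thm_poly}
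Suppose that $f_0\in C^1(T\M)$ has compact support. Then, for all $t\geq0$ and $x\in\M$,
$$|\rho(f)(t,x)|\lesssim\frac{\|f_0\|_{L^\infty_{x,v}}}{(1+t)^2},\qquad
|\nabla\rho(f)(t,x)|\lesssim\frac{\|f_0\|_{W^{1,\infty}_{x,v}}}{(1+t)^2}.$$
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{VV}, which concerns $\HH^2$ and gives the rate $t^{-1}$ for the derivatives. That rate is described there as optimal, but Theorem~\ref{thm_poly} improves it. The reason is that the unstable vector field of \cite{VV} has length $O(|v|_g)$ at $t=0$, and this factor is lost when one passes to a supremum over all speeds.
\end{remark}

\subsubsection{Previous results}

In Euclidean space, decay of the spatial density was obtained by Bardos and Degond \cite{BD} from the characteristics, and by Smulevici \cite{Sm} from commuting vector fields. Salort \cite{Sa} proved dispersion and Strichartz estimates for the Vlasov equation with a variable metric. Diacu, Ibrahim, Lind, and Shen \cite{DILS} studied the Vlasov--Poisson system in constant curvature.

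The closest work is \cite{VV}, and we know of no other proof of its main theorem. Several ideas below are taken from it: the equation for $\cosh r$ along geodesics, the almost conservation of angular momentum, and the splitting of a horizontal derivative into an unstable part and a vertical part which is integrated by parts. We use none of its results.

Treating the Jacobi equation as an integrable perturbation of $y''=y$ is a classical device of asymptotic integration, see \cite[Chapters X and XI]{Ha}. For its use in related geometric settings, see Graham, Guillarmou, Stefanov, and Uhlmann \cite{GGSU} on the X-ray transform, and Beceanu \cite{Be} on wave and Schr\"odinger equations.

\subsection{Ingredients of the proof}

Let $H$ and $V$ be the horizontal and vertical vector fields on $T^1\M$ transverse to the flow. In negative curvature, the unstable direction is $H+q_uV$, where $q_u$ is Hopf's solution of the Riccati equation \cite{Ho}. Integrating $q_uV$ by parts produces derivatives of $q_u$. In \cite[Section 4.2]{VV}, these are controlled through the regularity theorem of Hurder and Katok \cite{HK} and a stable manifold argument modeled on Hintz \cite{Hi}.

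Our main observation is that \emph{one may replace $q_u$ by $1$}. If $F$ is a Vlasov field of unit speed, then along each orbit
$$\frac{\dd}{\dd s}\Big(e^s(H+V)F\Big)=e^s(1+K_g)VF.$$
Here $VF=O(e^s)$ and $1+K_g=O(e^{-\beta s})$, so the hypothesis $\beta>2$ makes the right-hand side integrable. Thus $(H+V)F=O(e^{-s})$, just as for the true unstable derivative. Since the coefficient of $V$ is now constant, the integration by parts takes one line.

Two further choices shorten the argument. First, we work at unit speed with coordinate-free identities, and integrate over the speed only at the end. All directions of differentiation and both decay regimes are then treated together, and $\HH^2$ needs no separate discussion. Second, we extend $\cosh r$ to all of $\M$, so we never have to follow a geodesic as it enters or leaves the asymptotic region.

\subsection{Outline of the paper}

\begin{itemize}
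\item \textbf{Section \ref{sec_prelim}.} We derive a formula for derivatives of velocity averages, and extract from Definition~\ref{def_ah} the bounds that we need.
\item \textbf{Section \ref{sec_decay}.} We prove three estimates along geodesics and deduce Theorems~\ref{thm_exp} and~\ref{thm_poly}.
\item \textbf{Appendix \ref{app_higher}.} We extend both theorems to every dimension.
\end{itemize}

\section{Preliminaries: velocity averages and a weight function}\label{sec_prelim}

\subsection{Vector fields on the unit tangent bundle}

For a unit vector $\omega\in T^1_x\M$, let $\omega^\perp$ be its rotation by $\pi/2$. We denote arc length on the circle $T^1_x\M$ by $\dd\omega$. The \emph{horizontal lift} $\Hor(w)$ of $w\in T_x\M$ at $(x,\omega)$ is the initial velocity of the curve in $T^1\M$ obtained by parallel transport of $\omega$ along a curve with initial velocity $w$. Set
$$X:=\Hor(\omega),\qquad H:=\Hor(\omega^\perp),$$
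and let $V$ be the generator of positive rotations of the fibers. Then $X$ generates $\phi_s$ on $T^1\M$, and the structure equations of a surface give
\begin{equation}\label{eq_structure}
[X,V]=-H,\qquad [X,H]=K_gV.
\end{equation}
See \cite[Chapter 3]{PSU}, where $-H$ is denoted by $X_\perp$.

\begin{lemma}\label{lem_average}
Let $F\in C^1(T^1\M)$ and $\sigma(x):=\int_{T^1_x\M}F\,\dd\omega$. For every $w\in T_x\M$,
\begin{equation}\label{eq_average}
\dd\sigma(w)=\int_{T^1_x\M}\Big(g(w,\omega)\,(XF-F)+g(w,\omega^\perp)\,(H+V)F\Big)\dd\omega.
\end{equation}
\end{lemma}

\begin{proof}
Parallel transport preserves $\dd\omega$, so
$$\dd\sigma(w)=\int\Hor(w)F\,\dd\omega=\int\Big(g(w,\omega)XF+g(w,\omega^\perp)HF\Big)\dd\omega.$$
On the circle $T^1_x\M$ we have $Vg(w,\omega^\perp)=-g(w,\omega)$. Therefore
$$0=\int V\big(g(w,\omega^\perp)F\big)\,\dd\omega=\int\Big(g(w,\omega^\perp)VF-g(w,\omega)F\Big)\dd\omega.$$
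Adding the two identities gives \eqref{eq_average}.
\end{proof}

\subsection{The weight function}

Fix a smooth function $u:\M\to[1,\infty)$ that equals $\cosh r$ for large $r$. Its sublevel sets are compact.

\begin{lemma}\label{lem_weight}
We have $|\nabla u|\geq u/2$ outside a compact set. On all of $\M$, we have
\begin{equation}\label{eq_weight}
|\nabla^2u-ug|\lesssim u^{1-\beta},\qquad |1+K_g|\lesssim u^{-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
By compactness, it suffices to consider large $r$, where $u$ is comparable to $e^r$. In the hyperbolic metric, $|\dd u|=\sinh r$ and $D^2u=ug_{\HH^2}$. The first equality gives $|\nabla u|/u\to1$. By Definition~\ref{def_ah}, the tensor $A:=\nabla-D$ satisfies $|A|+|DA|=O(e^{-\beta r})$. Hence
$$\nabla^2u-ug=u(g_{\HH^2}-g)-\dd u\big(A(\cdot,\cdot)\big)=O(e^{(1-\beta)r}).$$
Finally, the curvature tensors of the two metrics differ by $O(|DA|+|A|^2)=O(e^{-\beta r})$.
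\end{proof}

\section{Decay for Vlasov fields on asymptotically hyperbolic manifolds}\label{sec_decay}

In this section, we fix a compact set $Q\subset T^1\M$. For $z\in Q$, let $\gamma=\gamma_z$ be the unit speed geodesic with initial data $z$. A prime denotes differentiation in the arc length $s$. All estimates are uniform in $z\in Q$ and $s\geq0$.

\subsection{Estimates for the geodesic flow}

We begin with the rate at which geodesics escape.

\begin{lemma}\label{lem_escape}
We have $e^s\lesssim u(\gamma(s))\lesssim e^s$.
\end{lemma}

\begin{proof}
Write $u(s)=u(\gamma(s))$. By \eqref{eq_weight}, the function $b:=u''-u=(\nabla^2u-ug)(\gamma',\gamma')$ is uniformly bounded. Integrating $(u\pm u')'=\pm(u\pm u')\pm b$, we find
\begin{align*}
u(s)+u'(s)&=2a(z)e^s-\int_s^\infty e^{s-\tau}b(\tau)\,\dd\tau,\\
u(s)-u'(s)&=e^{-s}\big(u(0)-u'(0)\big)-\int_0^se^{\tau-s}b(\tau)\,\dd\tau,
\end{align*}
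where $2a(z):=u(0)+u'(0)+\int_0^\infty e^{-\tau}b(\tau)\,\dd\tau$. Thus
$$u(s)=a(z)e^s+O(1).$$
If $a(z)\leq0$, the forward orbit of $z$ stays in a compact set. Its limit points as $s\to\infty$ then form a non-empty compact invariant set, which contradicts Definition~\ref{def_nt}. So $a>0$ on $Q$. By dominated convergence $a$ is continuous, hence bounded above and below on $Q$ by positive constants. Since $u\geq1$, we conclude that $u(s)\lesssim e^s\lesssim u(s)+1\leq2u(s)$.
\end{proof}

Next, we estimate the set of directions in which these geodesics arrive at a point $x$,
$$\Omega(s,x):=\big\{\omega\in T^1_x\M:(x,\omega)\in\phi_s(Q)\big\}.$$

\begin{lemma}\label{lem_angle}
If $W$ is angular, then $|g(W,\omega)|\lesssim e^{-s}$ for all $x\in\M$ and $\omega\in\Omega(s,x)$. Moreover, $\Omega(s,x)$ has measure $O(e^{-s})$, uniformly in $x$.
\end{lemma}

\begin{proof}
Write $(x,\omega)=(\gamma(s),\gamma'(s))$, and consider the angular momentum $\ell:=g(\nabla u,\gamma'^\perp)$. The field $\gamma'^\perp$ is parallel and orthogonal to $\gamma'$. By \eqref{eq_weight} and Lemma~\ref{lem_escape},
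$$\ell'=(\nabla^2u-ug)(\gamma',\gamma'^\perp)=O(e^{(1-\beta)s}),$$
so $\ell$ is uniformly bounded. Outside a fixed compact set, $W$ is orthogonal to $\nabla u$ and $|\nabla u|\geq u/2$. For such $x$,
$$|g(W,\omega)|=\frac{|W|\,|\ell(s)|}{|\nabla u|}\lesssim\frac1{u(x)}\lesssim e^{-s}.$$
For $x$ in that compact set, $e^s\lesssim u(x)\lesssim1$, and the same bound is trivial.

Now choose an angular field of unit length, for instance $\partial_\theta/|\partial_\theta|_g$ on $\{r>R_0\}$ and any unit vector elsewhere. Measuring the angle $\varphi$ from it, we see that $\Omega(s,x)$ lies in a set $\{|\cos\varphi|\leq Ce^{-s}\}$. This set has measure at most $2\pi Ce^{-s}$.
\end{proof}

\subsection{Decay for Vlasov fields of unit speed}

For $h\in C^1(T^1\M)$, set
$$F(s,\cdot):=h\circ\phi_{-s},\qquad\sigma(s,x):=\int_{T^1_x\M}F(s,x,\omega)\,\dd\omega.$$
The following lemma takes the place of the unstable distribution.

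\begin{lemma}\label{lem_unstable}
For $z\in Q$, at the point $(s,\phi_s(z))$ we have
$$|XF|\lesssim|\dd h(z)|,\qquad |(H+V)F|\lesssim e^{-s}|\dd h(z)|.$$
\end{lemma}

\begin{proof}
By the chain rule, both sides depend on $h$ only through $\dd h(z)$. We may therefore assume that $h$ is smooth. The first bound holds because $XF=(Xh)\circ\phi_{-s}$.

For the second, let $y(s):=VF(s,\phi_s(z))$. We commute $(\partial_s+X)F=0$ with $V$ and then with $H$. By \eqref{eq_structure}, along the orbit,
$$y'=-HF,\qquad y''=-K_gy.$$
In particular, $(H+V)F=y-y'$. By \eqref{eq_weight} and Lemma~\ref{lem_escape}, we have $|1+K_g(\gamma(s))|\lesssim e^{-\beta s}$. Since
$$(y^2+y'^2)'=2(1-K_g)yy'\leq\big(2+|1+K_g|\big)(y^2+y'^2),$$
Gr\"onwall's inequality gives $|y(s)|\lesssim e^s|\dd h(z)|$. Consequently,
$$\big|\big(e^s(y-y')\big)'\big|=e^s|(1+K_g)y|\lesssim e^{(2-\beta)s}|\dd h(z)|.$$
As $\beta>2$, integration yields $e^s|y-y'|\lesssim|\dd h(z)|$.
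\end{proof}

\begin{proposition}\label{prop_unit}
Let $h\in C^1(T^1\M)$ be supported in $Q$, and let $W$ be angular. For all $s\geq0$ and $x\in\M$,
$$|\sigma(s,x)|\lesssim e^{-s}\|h\|_{L^\infty},\qquad|\nabla\sigma(s,x)|\lesssim e^{-s}\|h\|_{C^1},\qquad|W\sigma(s,x)|\lesssim e^{-2s}\|h\|_{C^1}.$$
\end{proposition}

\begin{proof}
On the fiber over $x$, the function $F(s,\cdot)$ and its derivatives vanish outside $\Omega(s,x)$. This set has measure $O(e^{-s})$ by Lemma~\ref{lem_angle}, and $|F|\leq\|h\|_{L^\infty}$. The first estimate follows. Next, \eqref{eq_average} and Lemma~\ref{lem_unstable} give
$$|\dd\sigma(w)|\lesssim\|h\|_{C^1}\int_{\Omega(s,x)}\big(|g(w,\omega)|+e^{-s}|w|\big)\,\dd\omega,\qquad w\in T_x\M.$$
The integrand is at most $2$ when $|w|=1$. By Lemma~\ref{lem_angle}, it is $O(e^{-s})$ when $w=W(x)$. This proves the other two estimates.
\end{proof}

\subsection{Decay for compactly supported Vlasov fields}

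It remains to integrate over the speed.

\begin{proof}[Proof of Theorems \ref{thm_exp} and \ref{thm_poly}]
In the case of Theorem~\ref{thm_poly}, put $\alpha=0$. Choose a compact set $B\subset\M$ and $E_{\max}>0$ such that
$$\supp f_0\subset\{(x,v):x\in B,\ \alpha\leq|v|_g\leq E_{\max}\}.$$
We may assume $\alpha\leq E_{\max}$, since otherwise $f_0=0$. Let $Q$ be the set of unit vectors over $B$. For $0\leq E\leq E_{\max}$, the function $h_E(x,\omega):=f_0(x,E\omega)$ is supported in $Q$, and uniformly in $E$,
$$\|h_E\|_{L^\infty}\leq\|f_0\|_{L^\infty_{x,v}},\qquad\|h_E\|_{C^1}\lesssim\|f_0\|_{W^{1,\infty}_{x,v}}.$$
Let $F_E$ and $\sigma_E$ be the functions associated with $h_E$. A geodesic of speed $E$ covers arc length $Et$ in time $t$, so $f(t,x,E\omega)=F_E(Et,x,\omega)$. Polar coordinates in $T_x\M$ give
$$\rho(f)(t,x)=\int_\alpha^{E_{\max}}\sigma_E(Et,x)\,E\,\dd E.$$
The integrand is $C^1$ in $(E,x)$, so we can differentiate under the integral. By Proposition~\ref{prop_unit},
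$$|\rho(f)|\lesssim I_1\|f_0\|_{L^\infty_{x,v}},\qquad|\nabla\rho(f)|\lesssim I_1\|f_0\|_{W^{1,\infty}_{x,v}},\qquad|W\rho(f)|\lesssim I_2\|f_0\|_{W^{1,\infty}_{x,v}},$$
where
$$I_k:=\int_\alpha^{E_{\max}}e^{-kEt}E\,\dd E\leq E_{\max}\,e^{-k\alpha t}\min\{E_{\max},t^{-1}\}\lesssim\frac{e^{-k\alpha t}}{1+t}.$$
This proves Theorem~\ref{thm_exp}. We also have $I_1\leq\min\{E_{\max}^2,t^{-2}\}\lesssim(1+t)^{-2}$, which proves Theorem~\ref{thm_poly}.
\end{proof}

\appendix

\section{Decay for Vlasov fields in higher dimensions}\label{app_higher}

Definitions~\ref{def_ah} and~\ref{def_nt}, and the notion of an angular vector field, make sense in any dimension $n\geq2$. In this setting, \cite[Appendix A]{VV} bounds $\rho(f)$ by $e^{-(n-1)(1-\epsilon)\alpha t}$ for each $\epsilon>0$. The argument above removes the loss $\epsilon$ and also applies to derivatives.

\begin{theorem}
Let $(\M,g)$ be non-trapping and asymptotically hyperbolic of dimension $n\geq 2$. Then Theorem~\ref{thm_exp} holds with $e^{-(n-1)\alpha t}$ and $e^{-n\alpha t}$ in place of $e^{-\alpha t}$ and $e^{-2\alpha t}$. Theorem~\ref{thm_poly} holds with $(1+t)^{n}$ in place of $(1+t)^{2}$.
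\end{theorem}

\begin{proof}
Replace $K_g$ by the symmetric operator $\mathcal R$ on $\{\omega\}^\perp$ for which the Jacobi equation reads $J''+\mathcal RJ=0$. On $\HH^n$ we have $\mathcal R=-I$. Lemma~\ref{lem_weight}, with $|I+\mathcal R|\lesssim u^{-\beta}$, and Lemma~\ref{lem_escape} hold with the same proofs.

In Lemma~\ref{lem_angle}, let $\ell$ be the component of $\nabla u$ orthogonal to $\gamma'$. Again $|\ell'|\lesssim e^{(1-\beta)s}$, so $\ell$ is bounded. For $x$ outside a compact set, every $\omega\in\Omega(s,x)$ therefore makes an angle $O(e^{-s})$ with the line spanned by $\nabla u$. Thus $|g(W,\omega)|\lesssim e^{-s}$, and $\Omega(s,x)$ has measure $O(e^{-(n-1)s})$. For $x$ in the compact set, $\Omega(s,x)$ is empty unless $s\lesssim1$, so the same bounds hold.

Define vectors $HF,VF\in\{\omega\}^\perp$ by
$$g(HF,\xi)=\Hor(\xi)F,\qquad g(VF,\xi)=\Ver(\xi)F\qquad\text{for }\xi\perp\omega,$$
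where $\Ver(\xi)$ is $\xi$ regarded as a tangent vector to the sphere $T^1_x\M$. For every normal Jacobi field $J$, the map $\dd\phi_s$ sends $\Hor(J(0))+\Ver(J'(0))$ to $\Hor(J(s))+\Ver(J'(s))$, see \cite[Lemma 1.40]{Pa}. Hence $g(J,HF)+g(J',VF)$ is constant along the orbit. Let $y$ be the normal Jacobi field with $y(0)=Vh$ and $y'(0)=-Hh$. The Wronskian $g(J',y)-g(J,y')$ is also constant, with the same value. Since $J$ is arbitrary, $y=VF$ and $y'=-HF$ for all $s$. The two differential inequalities in the proof of Lemma~\ref{lem_unstable} hold with $\mathcal R$ in place of $K_g$, and give $|HF+VF|\lesssim e^{-s}|\dd h(z)|$.

The function $\omega\mapsto g(w,\omega)$ is an eigenfunction of the spherical Laplacian with eigenvalue $-(n-1)$. So $\int g(w,VF)\,\dd\omega=(n-1)\int g(w,\omega)F\,\dd\omega$, and \eqref{eq_average} becomes
$$\dd\sigma(w)=\int_{T^1_x\M}\Big(g(w,\omega)\big(XF-(n-1)F\big)+g(w,HF+VF)\Big)\dd\omega.$$
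Proposition~\ref{prop_unit} follows with the rates $e^{-(n-1)s}$, $e^{-(n-1)s}$, and $e^{-ns}$. We conclude by setting $s=Et$ and integrating against $E^{n-1}\dd E$ over $[\alpha,E_{\max}]$.
\end{proof}

\end{document}
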